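\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{UT}{Uniqueness Theorem}
\newtheorem*{NT}{Non-uniqueness Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}} \def\Z{\mathbb{Z}}
\def\x{\times} \def\but{\setminus} \def\phi{\varphi}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Cl}{Cl} \DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Map}{Map} \DeclareMathOperator{\id}{id}

\begin{document}

\title[Axiomatic homology of Polish spaces]
{Axiomatic homology of Polish spaces:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melikhov (2018) stated that ordinary homology and cohomology of closed pairs of Polish spaces
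are determined by their coefficients, given map excision and controlled additivity.
We give a short proof for homology, under weaker hypotheses: Milnor's two additivity axioms
already force compact supports.
For cohomology we prove the statement for theories that vanish in negative degrees, and for all
theories on finite-dimensional pairs. We show that without such a restriction it is false.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is Melikhov's characterization \cite{M1}*{} of Steenrod--Sitnikov
homology and \v Cech cohomology of Polish spaces. We prove it in the following form.

\begin{UT}
Let $H$ and $H'$ be ordinary (co)homology theories on closed pairs of Polish spaces satisfying
map excision and controlled additivity, and let $h\colon H(pt)\to H'(pt)$ be a graded isomorphism.

(a) In the case of homology, $h$ extends to a natural equivalence $H\to H'$.

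(b) In the case of cohomology, the same holds provided that $H^q(X)=H'^q(X)=0$ for all $X$ and
all $q<0$. Without this proviso, $h$ extends to a natural equivalence on finite-dimensional pairs.
\end{UT}

Part (a) is the homological half of \cite[Theorem 4.1]{M1} at full strength.
The cohomological half is asserted there with no proviso. We do not prove it in that generality,
because it is false:

\begin{NT}
There exist an ordinary cohomology theory $\Theta$ on closed pairs of Polish spaces, satisfying
map excision and controlled additivity, and a Polish space $X$ such that $\Theta^q(pt)=0$ and
$\Theta^q(X)\ne0$ for all $q\in\Z$.
\end{NT}

Thus for every abelian group $G$, \v Cech cohomology $\check H(-;G)$ and
$\check H(-;G)\oplus\Theta$ satisfy all the axioms, have the same coefficients, and are not
equivalent. The proviso in (b) is the weakest one that singles out \v Cech cohomology, since it
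is also necessary. Remark \ref{gap} locates the step of \cite{M1} that fails.

The Uniqueness Theorem is proved in \S\ref{uniqueness}, using one lemma from \S\ref{axiom}.
The counterexample occupies \S\ref{addendum} and plays no part in that proof.

The approach of \cite{M1} is to expand a Polish space into an inverse sequence of polyhedra and to
compute with cellular chains of the mapping telescope, whose supports are governed by two dual
filtrations. We need neither the expansion, nor the filtrations and their duality, nor the chain
complexes (and so we do not recover the cellular description of homology).
Instead we push a given homology class into smaller and smaller closed sets, until it lands in a
compact one. This reduces (a) to Milnor's classical theorem on compacta, and naturality comes for
free.

\section{Background}

\subsection{Eilenberg--Steenrod axioms}
As in \cite{M1}, a {\it theory} is $\Z$-graded, is defined on pairs $(X,A)$ with $X$ Polish and $A$
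closed, and satisfies the exactness, homotopy and excision axioms \cite{ES}.
It is {\it ordinary} if it also satisfies the dimension axiom.
Natural transformations commute with the connecting maps. We write $I=[0,1]$.

\subsection{Milnor's axioms}\label{milnor-axioms}
The {\it null-sequence} of spaces $X_1,X_2,\dots$ is obtained from $\bigsqcup X_i$ by adding a
point $\infty$ with basic neighborhoods $\{\infty\}\cup\bigcup_{i>m}X_i$.
By {\it Milnor's axioms} we mean the following three.
\begin{itemize}
\item (map excision) A closed map $(X,A)\to(Y,B)$ taking $X\but A$ homeomorphically onto
$Y\but B$ induces isomorphisms.
\item ($\bigsqcup$-additivity) For countable disjoint unions, the inclusions give
$H_q(\bigsqcup X_i)\simeq\bigoplus H_q(X_i)$, respectively $H^q(\bigsqcup X_i)\simeq\prod H^q(X_i)$.
\item ($\bigvee^+$-additivity) If $N$ is the null-sequence of the $X_i$, the retractions
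$N\to X_i\sqcup\{\infty\}$ give $H_q(N,\infty)\simeq\prod H_q(X_i)$, respectively
$H^q(N,\infty)\simeq\bigoplus H^q(X_i)$.
\end{itemize}
Map excision yields a Mayer--Vietoris sequence for any two closed sets.
Both additivity axioms extend to pairs by the five lemma.
Collapsing the null-sequence of the basepoints then gives Milnor's cluster axiom for pointed
compacta.

\begin{theorem}[Milnor]\label{milnor}
An isomorphism between the coefficient groups of two ordinary theories extends to a natural
equivalence in each of the following cases:

(a) \cite{Mi1} homology theories on compact metrizable pairs that satisfy map excision and the
cluster axiom;

(b) \cite{Mi2} $\bigsqcup$-additive cohomology theories on countable locally finite simplicial
pairs and continuous maps.
\end{theorem}

Milnor states (b) for CW pairs. His argument uses only skeleta and their mapping telescope, so it
stays among countable locally finite complexes; see also \cite[Theorem 9]{Pe}.

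Call a cohomology theory {\it local} if $\colim H^*(B,x)=0$ for every point $x$ of every space,
where $B$ runs over the closed neighborhoods of $x$.
\v Cech cohomology is local and $\bigsqcup$-additive, and satisfies map excision
\cite[Chapter 6]{Sp1}.

\subsection{Earlier work}
It is well known that Theorem \ref{milnor}(a) characterizes Steenrod--Sitnikov homology once
compact supports are {\it assumed} \cite[Theorem 7]{Pe}. Our point is that they follow from the
other axioms. The deduction imitates Ulam's proof that a finite Borel measure on a Polish space is
tight. Lemma \ref{finite} is a form of Milnor's telescope lemma \cite{Mi2}.
Lemma \ref{shrink} is a fragment of his continuity theorem \cite{Mi1}, of which a version with
non-compact terms appears in \cite{M2}; we prove it by an Eilenberg swindle.

For cohomology, Bacon \cite{Ba} characterized the \v Cech theory on paracompact spaces by
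additivity, locality and vanishing in negative degrees. Our theories have a smaller domain, so we
give the argument in full, but \S\ref{cohomology} is an adaptation of the comparison method of
Lawson \cite{La}, Bacon and, in finite dimensions, Spanier \cite{Sp2}.

The use of Adams' self-map to build infinite-dimensional counterexamples goes back to Kahn
\cite{Ka} and Taylor \cite{Ta}; compare also van Mill's example \cite{vM}.
The theory $\Theta$ comes from a Bousfield localization modeled on hypercompletion \cite{Lu},
with compact sets in place of points.

\section{Controlled additivity axiom}\label{axiom}

\subsection{The axiom}
Let $(M,X)$ be a closed Polish pair with $M\but X=\bigsqcup_{i\in\N}C_i$.
Suppose that the $C_i$ are {\it scattered towards} $X$: whenever points $y_k\in C_{i_k}$ converge
to an $x\in X$, so do all other choices of $y_k'\in C_{i_k}$.
The controlled additivity axiom \cite[\S3.1]{M1} describes the (co)homology of $(M,X)$ in terms of
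that of the $C_i$. For $X=\emptyset$ it is $\bigsqcup$-additivity, and for a null-sequence it is
$\bigvee^+$-additivity. These are the only two cases used in \S\ref{uniqueness}.

For the counterexample we need the whole cohomological axiom. Write $C_F=\bigcup_{i\in F}C_i$, and
let $F$ run over those subsets of $\N$ for which $C_F$ is closed in $M$. The axiom requires that the
inclusions induce $H^q(C_F)\simeq\prod_{i\in F}H^q(C_i)$, and that the maps
$(M,X)\to(C_F\sqcup pt,pt)$ induce an isomorphism
\[\psi\colon\colim_F H^q(C_F)\to H^q(M,X).\]

\subsection{Local formulation}

\begin{lemma}\label{shrink}
Let $X_1\supset X_2\supset\dots$ be closed subsets of a Polish space, all containing $x$, such that
every neighborhood of $x$ contains some $X_k$. If $H$ is $\bigvee^+$-additive, then
$\lim H_q(X_k,x)=0$, respectively $\colim H^q(X_k,x)=0$.
In particular, a $\bigvee^+$-additive cohomology theory is local.
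\end{lemma}

\begin{proof}
Let $N$ be the null-sequence of the $X_k$. The inclusions $X_k\subset X_1$ combine into a continuous
map $p\colon(N,\infty)\to(X_1,x)$. Since the sequence may be replaced by any of its tails, it is
enough to consider the first term of the (co)limit.

If $a\in H^q(X_1,x)$, the components of $p^*a$ are the restrictions of $a$, taken in
$H^q(X_k,x)\subset H^q(X_k)$. So almost all of these vanish.

Now let $(a_k)$ be a thread of the groups $H_q(X_k,x)$, which we identify with the reduced groups
$\tilde H_q(X_k)\subset H_q(X_k)$. Let $a\in H_q(N,\infty)$ have components $a_k$.
Let $s\colon N\to N$ include each $X_{k+1}$ in $X_k$ and send $X_1\cup\{\infty\}$ to $\infty$.
Comparing components, we get $s_*a=a$. Write $a=a_1+b$, where $b$ comes from $(N\but X_1,\infty)$.
The map $ps$ sends $X_1$ to $x$ and agrees with $p$ elsewhere. Hence
\[a_1+p_*b=p_*a=p_*s_*a=p_*b,\]
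and so $a_1=0$.
\end{proof}

The following converse will be needed only in \S\ref{addendum}.

\begin{proposition}\label{converse}
A local $\bigsqcup$-additive cohomology theory satisfying map excision satisfies controlled
additivity.
\end{proposition}

\begin{proof}
The first requirement is a case of $\bigsqcup$-additivity. If $C_F$ is closed, it is clopen, so
$H^q(M,X)=H^q(C_F)\oplus H^q(M\but C_F,X)$. Thus $\psi$ is injective, and it remains to show that
each $a\in H^q(M,X)$ vanishes on some $(M\but C_F,X)$.

By locality and the exact sequences of the triples $(B,B\cap X,x)$, each $x\in X$ has a closed
neighborhood $B$ such that $a$ vanishes on $(B,B\cap X)$. Choose a locally finite sequence of closed
sets $B_n\subset M$ with this vanishing property whose interiors cover $X$.
Let $F$ consist of those $i$ for which $C_i$ lies in no $B_n$.
Since the $C_i$ are scattered towards $X$, the set $C_F$ is closed.
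Let $B_n'$ be the union of $B_n\cap X$ and of those $C_i$ that lie in $B_n$ but in no earlier $B_m$.
It is closed, because the other $C_i$ are open. Map excision applies to
$\bigsqcup(B_n',B_n\cap X)\to(M\but C_F,X)$, and $a$ vanishes on every summand.
\end{proof}

\section{Uniqueness theorem}\label{uniqueness}

Throughout this section $H$ is a theory satisfying Milnor's axioms.

\subsection{Sketch of proof}
By $\bigsqcup$-additivity, a homology class is carried by finitely many small balls.
Repeating this with smaller and smaller balls gives closed sets that shrink to a compact set,
and Lemma \ref{shrink} lets us pass to the limit.
In cohomology, the nerves of covers give a map from the \v Cech theory. It is an isomorphism near
every point by Lemma \ref{shrink}, and hence globally, by induction on the degree.

Both arguments use the following device. Given an open cover $V_1,V_2,\dots$ of $X$, take a
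subordinate locally finite partition of unity $(\lambda_i)$ and put $f=\sum i\lambda_i$.
Then $f$ is continuous and
\[f^{-1}[0,n]\subset V_1\cup\dots\cup V_n.\tag{$*$}\]

\subsection{Homology}

\begin{lemma}\label{finite}
Let $(V_i)$ be a countable open cover of $X$ and let $K\subset X$ be compact. Every
$a\in H_q(X,K)$ comes from $H_q(B,K)$ for some closed $B\supset K$ covered by finitely many $V_i$.
\end{lemma}

\begin{proof}
With $f$ as in ($*$), let $B_n=f^{-1}[0,n]$ and $D_n=B_n\cup f^{-1}(\N)$. Map excision and
$\bigsqcup$-additivity give
\begin{align*}
H_*(D_n,B_n)&\simeq\bigoplus_{i>n}H_*\big(f^{-1}(i)\big),\\
H_*(X,D_n)&\simeq\bigoplus_{i\ge n}H_*\big(f^{-1}[i,i+1],\,f^{-1}\{i,i+1\}\big).
\end{align*}
Each summand dies as $n$ increases, so both direct limits over $n$ are zero. By exactness,
$\colim H_q(X,B_n)=0$. Since $K\subset B_n$ for large $n$, the class $a$ dies in some $H_q(X,B_n)$,
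and so comes from $H_q(B_n,K)$.
\end{proof}

\begin{theorem}\label{supports}
The inclusions induce an isomorphism $\colim H_q(K,K\cap A)\to H_q(X,A)$, where $K$ runs over the
compact subsets of $X$.
\end{theorem}

\begin{proof}
By the five lemma we may assume that $A=\emptyset$ and $X\ne\emptyset$. By exactness it then
suffices to show that $\colim H_q(X,K)=0$ for all $q$. So let $a_1\in H_q(X,K_0)$, where $K_0$ is
compact and nonempty.

Fix a complete metric on $X$. Lemma \ref{finite} inductively gives closed sets
$X=X_1\supset X_2\supset\dots$ containing $K_0$ and classes $a_k\in H_q(X_k,K_0)$ such that, for
$k>1$, the class $a_k$ maps to $a_{k-1}$ and $X_k$ is covered by finitely many balls of radius
$1/k$. Any sequence of points $x_k\in X_k$ is totally bounded, and so has a cluster point in
$K:=\bigcap X_k$. Hence $K$ is compact, and each of its neighborhoods contains some $X_k$.

Thus Lemma \ref{shrink} applies to the subsets $X_k/K$ of the Polish space $X/K$. By map excision,
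$\lim H_q(X_k,K)=0$. The images of the $a_k$ form an element of this limit, so $a_1$ dies in
$H_q(X,K)$.
\end{proof}

\begin{proof}[Proof of the Uniqueness Theorem, part (a)]
Theorem \ref{milnor}(a) extends $h$ to a natural equivalence on compact pairs. Pass to the direct
limits of Theorem \ref{supports}. The resulting isomorphisms commute with the connecting maps, and
they commute with induced maps because continuous images of compact sets are compact.
\end{proof}

\subsection{Cohomology}\label{cohomology}
Let $H$ be ordinary, with coefficient group $G$, and write $\check H=\check H(-;G)$.
Every open cover of a Polish space has a countable star-finite open refinement \cite[\S5.3]{En}.
So $\check H^q(X,A)$ is the direct limit of the cohomology groups of countable locally finite
nerves $(R,R_A)$. Theorem \ref{milnor}(b) naturally identifies these groups with $H^q(R,R_A)$.
The canonical maps $(X,A)\to(R,R_A)$ are unique up to homotopy, and are compatible up to homotopy
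with refinements and preimages of covers. They therefore induce a natural transformation
$t\colon\check H\to H$, which is the identity on $G$.

\begin{lemma}\label{compare}
If $H$ vanishes in negative degrees on all closed subsets of $X$, then $t$ is an isomorphism on all
closed subsets of $X$, and hence on every closed pair $(X,A)$.
\end{lemma}

\begin{proof}
We start with an observation. Suppose that a family of closed subsets of a Polish space $Y$ contains
a neighborhood of each point, and is stable under passing to closed subsets, finite unions and
countable discrete unions. Then it contains $Y$. Indeed, by ($*$) it contains the sets
$f^{-1}[n,n+1]$ for a suitable $f$, and so it contains their unions over even $n$ and over odd $n$.

The assertion holds in negative degrees. Assume it in degree $q-1$, and let $Y\subset X$ be closed.
We apply the observation twice. Each time, neighborhoods of points are supplied by the locality of
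both theories, discrete unions by $\bigsqcup$-additivity, and closed subsets by restriction.
For a union $B\cup B'$ we compare the two Mayer--Vietoris sequences.

Let $a\in\check H^q(Y)$ and $ta=0$. Consider the closed sets on which $a$ vanishes. If $B$ and $B'$
are such, then $a|_{B\cup B'}=\delta e$ for some $e\in\check H^{q-1}(B\cap B')$. Since
$\delta te=0$, the class $te$ comes from $H^{q-1}(B)\oplus H^{q-1}(B')$. By the induction
hypothesis, $e$ comes from $\check H^{q-1}(B)\oplus\check H^{q-1}(B')$, so $\delta e=0$.
Hence $a=0$, and $t$ is injective in degree $q$ for all $Y$.

Let $b\in H^q(Y)$. Consider the closed sets on which $b$ is in the image of $t$. If $b|_B=ta$ and
$b|_{B'}=ta'$, then $a$ and $a'$ agree on $B\cap B'$ by injectivity. So they are restrictions of
some $a''\in\check H^q(B\cup B')$. Then $b|_{B\cup B'}-ta''$ lies in $\delta H^{q-1}(B\cap B')$,
which is in the image of $t$ by the induction hypothesis. Hence $b$ is in the image of $t$.
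\end{proof}

\begin{lemma}\label{findim}
If $\dim X<\infty$, then $H^q(X)=0$ for all $q<0$.
\end{lemma}

\begin{proof}
We use induction on $\dim X$, starting with $X=\emptyset$. Let $a\in H^q(X)$. By locality and the
dimension axiom, $a$ vanishes near each point. Choose a countable locally finite open cover $(V_i)$
such that $a$ vanishes on each $\Cl V_i$ and $\dim\Fr V_i<\dim X$. The set $D=\bigcup\Fr V_i$ is
closed, and $\dim D<\dim X$ by the sum theorem. Let $B_i=\Cl V_i\but\bigcup_{j<i}V_j$.
The induction hypothesis, map excision and $\bigsqcup$-additivity give
\[H^q(X)\simeq H^q(X,D)\simeq\prod H^q(B_i,B_i\cap D)\simeq\prod H^q(B_i).\]
The composite is given by restriction, so $a=0$.
\end{proof}

\begin{proof}[Proof of the Uniqueness Theorem, part (b)]
Identify the two coefficient groups by $h$. By Lemmas \ref{compare} and \ref{findim}, both
$t\colon\check H\to H$ and $t'\colon\check H\to H'$ are isomorphisms on the pairs in question.
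The required equivalence is $t't^{-1}$.
\end{proof}

\section{Addendum: Cohomology in negative degrees}\label{addendum}

Here we prove the Non-uniqueness Theorem. We first construct a nonzero K-theory class that factors
through an infinite chain of maps, each null-homotopic near every compact set. We then construct a
theory that vanishes on compacta and detects such classes.

Let $(E_q)$ be the $\Omega$-spectrum of complex K-theory, with each $E_q$ chosen to be an ANR.
For a closed metrizable pair put $KU^q(Z,A)=[(Z,A),(E_q,*)]$. Since $E_q$ is an ANR, a class in
$KU^q(Z)$ that vanishes on a closed set vanishes on a neighborhood of that set.
Call a class {\it constant} if it comes from the point, and write $\widetilde{KU}$ for $KU$ modulo
constants. Every class is constant near each point.

Adams \cite[Theorem 1.7]{Ad} constructed a finite complex $P_0$ with
$\widetilde{KU}{}^0(P_0)=\Z/3$ and $\widetilde{KU}{}^1(P_0)=0$ (a Moore space), together with a map
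$\Sigma^4P_0\to P_0$ inducing an isomorphism in K-theory. Taking
$P=P_0\vee\Sigma P_0\vee\Sigma^2P_0\vee\Sigma^3P_0$, we get a compact polyhedron with
$\widetilde{KU}{}^q(P)\ne0$ for all $q$, and a map $\alpha\colon\Sigma P\to P$ inducing isomorphisms
on $\widetilde{KU}{}^*$.

\subsection{The space}
Let $\Sigma Z$ be the unreduced suspension of a nonempty space $Z$, with coordinate $t\in I$.
As basic neighborhoods of the poles we take the sets $\{t<\varepsilon\}$ and $\{t>1-\varepsilon\}$;
for compact $Z$ this is the usual topology.
Let $TZ$ be obtained from $\N\x I\x Z$ by adding two points $o_0,o_1$, with basic neighborhoods
\[\{o_e\}\cup\{(j,t,z)\mid j>m,\ |t-e|<1/m\},\qquad m\ge2.\]
If $Z$ is Polish, then $TZ$ is regular and second countable, hence metrizable, and it is Polish
because only two points were added. The functor $T$ preserves closed embeddings and limits of
inverse sequences. Forgetting $j$ and sending $o_0,o_1$ to the poles defines a natural map
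$\phi\colon TZ\to\Sigma Z$.

Call a map {\it phantom} if each compact subset of its domain has a neighborhood on which the map
is null-homotopic.

\begin{lemma}\label{phantom}
The maps $\Sigma^n\phi$, $n\ge0$, are phantom.
\end{lemma}

\begin{proof}
The sets $O_m=TZ\but\{(j,\frac12,z)\mid j>m\}$ form an increasing open cover of $TZ$. Each $O_m$ is
the topological disjoint union of $m$ cylinders $\{j\}\x I\x Z$ and two pieces containing $o_0$ and
$o_1$. On each of these, $\phi$ is contracted by sliding $t$ to an endpoint. Since $\Sigma Z$ is
path connected, $\phi|_{O_m}$ is null-homotopic.

Now let $g\colon Z\to Z'$ be any phantom map, and let $K\subset\Sigma Z$ be compact. The part of $K$
where $\frac13\le t\le\frac23$ projects into a nonempty open $O\subset Z$ on which $g$ is
null-homotopic. Reparametrizing $t$ deforms the neighborhood
$\Sigma O\cup\{t<\frac13\}\cup\{t>\frac23\}$ of $K$ into $\Sigma O$, and $\Sigma g|_{\Sigma O}$ is
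homotopic to a map into an arc. So $\Sigma g$ is phantom.
\end{proof}

\begin{proposition}\label{space}
There exist a Polish space $X$ with $X=TX$ and a map $c\colon X\to P$ such that
$c=\alpha\circ\Sigma c\circ\phi$ and $c^*$ is injective on $\widetilde{KU}{}^*$.
\end{proposition}

\begin{proof}
Let $W_0=P$ and $W_{n+1}=P\sqcup TW_n$. Define $p_n\colon W_{n+1}\to W_n$ by
$p_0=(\id,\alpha\phi)$ and $p_{n+1}=\id\sqcup Tp_n$. The inverse limit $W$ is Polish and satisfies
$W=P\sqcup TW$. The projection $c\colon W\to W_0$ is the identity on $P$ and equals
$\alpha\circ\Sigma c\circ\phi$ on $TW$. Let $X$ be the intersection of the closed sets
$W\supset TW\supset T^2W\supset\cdots$. Then $X=TX$, and only the injectivity remains to be proved.

Call an open set $U$ with $X\subset U\subset W$ {\it bad} if
$c^*\colon\widetilde{KU}{}^*(P)\to\widetilde{KU}{}^*(U)$ is not injective. It suffices to show that
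there are no bad sets. Put
\[U_j=\{w\in W\mid (j,t,w)\in U\text{ for all }t\in I\}.\]
This is again an open neighborhood of $X$.

{\it Claim: if $U$ is bad, then so is some $U_j$.}
Take a non-constant $\xi\in KU^q(P)$ with $c^*\xi|_U=0$. Let
\[V=\{o_0,o_1\}\cup\bigcup_j\{j\}\x I\x U_j,\qquad
V'=\{o_0,o_1\}\cup\bigcup_j\{j\}\x\partial I\x U_j,\]
and let $g=\Sigma c\circ\phi\colon(V,V')\to(\Sigma P,\text{poles})$. Since $V\subset U$, we have
$g^*\alpha^*\xi=0$. In particular $\alpha^*\xi$ vanishes at the poles, so it lifts to a class
\[\eta\in KU^q(\Sigma P,\text{poles})\simeq KU^q(I\x P,\,\partial I\x P)\simeq KU^{q-1}(P).\]
The corresponding $\zeta\in KU^{q-1}(P)$ is non-constant: otherwise $\eta$ would come from
$(I,\partial I)$, and $\alpha^*\xi$ would be constant.

As $g^*\eta$ dies in $KU^q(V)$, it equals $\delta b$ for some $b\in KU^{q-1}(V')$. The class $b$ is
constant near $o_0$ and near $o_1$. So for large $j$ its restrictions $b_0,b_1$ to the two ends of
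$\{j\}\x I\x U_j$ are constant. Restricting the equation $g^*\eta=\delta b$ to this cylinder gives
$c^*\zeta|_{U_j}=\pm(b_1-b_0)$. This class is constant, which proves the claim.

Suppose that $U$ is bad. The claim gives $j_1,j_2,\dots$ such that the sets
$U_{j_1}$, $(U_{j_1})_{j_2},\dots$ are all bad. A bad set cannot contain $P$, because $c|_P=\id$.
So for each $n$ there is a point
\[w_n\in\{j_1\}\x I\x\dots\x\{j_n\}\x I\x P\subset T^nW\]
outside $U$. For $n\ge m$, the projections of the $w_n$ to $W_m$ lie in the compact set
$\{j_1\}\x I\x\dots\x\{j_m\}\x I\x P$. Hence a subsequence of $(w_n)$ converges in $W$. Its limit
lies in every $T^nW$, hence in $X$, but not in $U$. This is a contradiction.
\end{proof}

\subsection{The theory}
A {\it presheaf} will mean a contravariant functor from the (essentially small) category of Polish
spaces to the $\infty$-category of spectra. A {\it presheaf on $Y$} is such a functor on the poset
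of open subsets of $Y$. In either setting, the {\it germ} of $F$ at a compact $K\subset Z$ is
$\colim F(U)$, taken over the open neighborhoods $U$ of $K$ in $Z$.

Call $F$ {\it negligible} if all its germs vanish. Equivalently, each element of each $\pi_*F(Z)$
vanishes near every compact subset of $Z$. Call $F$ {\it complete} if every map to $F$ from a
negligible presheaf is null. Both classes are closed under shifts and fibers, and complete
presheaves are closed under products. A presheaf in both classes is zero.

Let $\Map(Z,Y)$ be the simplicial set of maps $Z\x\Delta^m\to Y$, and let $E(Z)$ be the
$\Omega$-spectrum with spaces $\Map(Z,E_q)$. Thus $\pi_{-q}E(Z)=KU^q(Z)$.
The negligible presheaves form the kernel of a colimit-preserving functor between presentable stable
$\infty$-categories. Such a kernel is presentable, and its inclusion has a right adjoint
\cite[5.5.3.13 and 5.5.2.9]{Lu}. The counit at $E$ gives a cofiber sequence
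\[\Theta\to E\to L\]
with $\Theta$ negligible and $L$ complete. For any presheaf $F$, let $F(Z,A)$ be the fiber of
$F(Z)\to F(A)$. We set $\Theta^q(Z,A)=\pi_{-q}\Theta(Z,A)$.

Recall that a map is {\it perfect} if it is closed and has compact fibers.

\begin{lemma}\label{push}
Let $f\colon Z\to Y$ be a map of Polish spaces, and let $F^f$ be the presheaf
$U\mapsto F(f^{-1}U)$ on $Y$.

(a) If $F$ is negligible and $f$ is perfect, then $F^f$ is negligible.

(b) If $F$ is complete, then so is $F^f$.
\end{lemma}

\begin{proof}
(a) If $K\subset Y$ is compact, then so is $f^{-1}K$, and each of its neighborhoods contains the
preimage of a neighborhood of $K$.

(b) The functor $F\mapsto F^f$ has a left adjoint $J\mapsto J_f$, the left Kan extension:
\[J_f(S)=\bigoplus_{g\colon S\to Z}\ \colim_{U\supset fg(S)}J(U).\]
It suffices to show that $J_f$ is negligible if $J$ is. An element of $\pi_*J_f(S)$ is a finite sum
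of terms, each given by a map $g$ and a class $a\in\pi_*J(U)$. If $K\subset S$ is compact, then $a$
vanishes on an open neighborhood $U'$ of $fg(K)$, and so the term vanishes on $(fg)^{-1}U'$.
\end{proof}

\begin{proposition}\label{theory}
$\Theta$ is a cohomology theory with $\Theta^*(pt)=0$, and it satisfies map excision and controlled
additivity.
\end{proposition}

\begin{proof}
Exactness holds by construction. Being negligible, $\Theta$ vanishes on compact spaces (including
$pt$ and $\emptyset$) and is local.

For a presheaf $F$, let $\Phi(F)$ be the presheaf on $Y$ whose value at $U$ is the fiber of one of
the following maps:
\begin{enumerate}
\item $F(U)\to F(U\x I)$;
\item $F(U)\to\prod_i F(U\cap Y_i)$, where $Y=\bigsqcup Y_i$;
\item $F(U,U\cap B)\to F(f^{-1}U,\,A\cap f^{-1}U)$, where $f\colon(Z,A)\to(Y,B)$ is a perfect map
taking $Z\but A$ homeomorphically onto $Y\but B$.
\end{enumerate}
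In each case $\Phi(E)=0$. This is clear in (1) and (2). In (3), Borsuk's homotopy extension theorem
identifies the spaces of the spectrum $E(Z,A)$ with the simplicial sets of maps
$(Z,A)\x\Delta^m\to(E_q,*)$. These maps correspond bijectively to the maps
$(Y,B)\x\Delta^m\to(E_q,*)$, because $(Z\sqcup B)\x\Delta^m\to Y\x\Delta^m$ is a closed surjection.
The same argument applies over each $U$.

By Lemma \ref{push}, $\Phi(L)$ is complete and $\Phi(\Theta)$ is negligible. (For the latter in
case (2), note that a compact set has a neighborhood meeting only finitely many $Y_i$, and
$\Theta(\emptyset)=0$.) Since $\Phi(E)=0$, these two presheaves differ by a shift. So
$\Phi(\Theta)=0$. Evaluating at $U=Y$ gives the homotopy axiom (for pairs, by the five lemma),
$\bigsqcup$-additivity, and map excision for perfect maps, which includes ordinary excision.

Now let $f$ in (3) be merely closed, and put $Z'=\Cl(Z\but A)$. For $y\in B$, the set
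$Z'\cap f^{-1}(y)$ is a closed subset of $\Fr f^{-1}(y)$. By Va\u\i n\v ste\u\i n's lemma
\cite[4.4.16]{En}, the fibers of a closed map between metrizable spaces have compact frontiers.
So $f|_{Z'}$ is perfect, as is the inclusion $(Z',Z'\cap A)\to(Z,A)$. Both induce isomorphisms, and
hence so does $f$. Finally, controlled additivity follows from Proposition \ref{converse}.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of the Non-uniqueness Theorem]
By Proposition \ref{theory}, it remains to show that $\Theta^q(X)\ne0$ for the space $X$ of
Proposition \ref{space}. Consider the sequence
\[X\xrightarrow{\phi}\Sigma X\xrightarrow{\Sigma\phi}\Sigma^2X\to\cdots,\]
based at some $x\in X$ and its images, and let $S(Z)=\colim_n\Map(Z,\Sigma^nX)$.

The germ of $S$ at any compact $K\subset Z$ is a contractible Kan complex. Indeed, a map from
$\partial\Delta^m$ to this germ is represented by a map $U\x\partial\Delta^m\to\Sigma^nX$, where $U$
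is a neighborhood of $K$. The image of $K\x\partial\Delta^m$ is compact. So by Lemma \ref{phantom},
after shrinking $U$ the composite map to $\Sigma^{n+1}X$ is null-homotopic, and therefore extends
over $U\x\Delta^m$. It follows that the presheaf of suspension spectra $\Sigma^\infty S$ is
negligible.

Define $c_n\colon\Sigma^nX\to P$ by $c_0=c$ and $c_{n+1}=\alpha\circ\Sigma c_n$. From
$c=\alpha\circ\Sigma c\circ\phi$ we get $c_{n+1}\circ\Sigma^n\phi=c_n$ by induction. Let
$\xi\colon(P,c(x))\to(E_q,*)$ represent a non-constant class. The maps $\xi c_n$ define a map
$S\to\Map(-,E_q)$, and so a map from $\Sigma^\infty S$ to the $q$-fold shift $E[q]$. It takes the
vertex $\id_X$ of $S(X)$ to the class $c^*\xi\in KU^q(X)$, which is nonzero by Proposition
\ref{space}. Since $L$ is complete, the composite $\Sigma^\infty S\to E[q]\to L[q]$ is null.
Hence $c^*\xi$ dies in $\pi_{-q}L(X)$, and so comes from a nonzero element of $\Theta^q(X)$.
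\end{proof}

\begin{remark}\label{gap}
In \cite{M1}, infinite-dimensional spaces are handled by Lemma 4.9. There $M\but X$ is a cell complex
with cells scattered towards $X$, and the proof asserts that $M\x[0,\infty)$ deformation retracts
onto the closure of the mapping telescope of the skeleta. This fails when $M$ is the null-sequence
of the spheres $S^1,S^2,\dots$ and $X=\{\infty\}$. The compact set $M\x\{0\}$ would be deformed into
a bounded part of the telescope. So there would be a $k$ such that every $S^n$ deforms into its
$k$-skeleton, which is impossible.
\end{remark}

\end{document}
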